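\documentclass[10pt]{article}

\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\area}{\mathcal{H}^{N-1}}
\newcommand{\Gbd}{\Gamma_{\mathrm{bd}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title{A short proof of the boundary--interior transition\\
for small favourable regions under Robin conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
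Schneider, Schneiderov\'a and Zhang recently determined where a favourable set $D$ of small volume $\delta$ must lie in order to minimise the principal Robin eigenvalue with weight $\kappa\1_D-\1_{\Omega\setminus D}$. The optimal set leaves the boundary when the scaled Robin coefficient $\alpha_\delta\delta^{1/N}$ crosses a finite threshold $\tau_*$, and near $\tau_*$ the choice is made by a first-order term involving mean curvature. We give a short proof of their complete theorem. One level-set inequality shows that $\tau_*$ is finite, prevents loss of compactness at $\tau_*$, and supplies the first-order lower bound for interior patches. One blow-up argument gives both the half-space optimisers and the limit profiles in bounded domains. Tangential symmetry follows by polarisation, and the curvature term by a flattening that preserves volume. The proof also yields explicit bounds for $\tau_*$ and needs only a $C^2$ boundary throughout.
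\end{abstract}

\section{Introduction}

\subsection{Problem and main conclusion}

Fix $\kappa>0$ and a bounded connected open set $\Omega\subset\R^N$, $N\ge2$, of class $C^2$. A measurable set $D$ defines the weight $m_D:=(\kappa+1)\1_D-1$. For $\alpha\ge0$ and small $\delta>0$, let $\Lambda_\delta(\alpha)$ be the least value, among sets $D\subset\Omega$ with $|D|=\delta$, of the positive principal eigenvalue of
\[
 -\Delta u=\lambda m_Du\quad\text{in }\Omega,
 \qquad \partial_\nu u+\alpha u=0\quad\text{on }\partial\Omega.
\]
An optimal set is the best arrangement of a limited resource for the survival of a diffusing population \cite{CC,LLNP}. The coefficient $\alpha=\alpha_\delta$ may depend on the volume, and we write
\[
 \eps:=\delta^{1/N},\qquad \tau_\delta:=\eps\alpha_\delta .
\]

Under Neumann conditions, small optimal sets concentrate at boundary points of maximal mean curvature \cite{MPV,FMPV}. Under Dirichlet conditions they concentrate in the interior \cite{FV}. Schneider, Schneiderov\'a and Zhang \cite{SSZ} proved that the Robin problem passes from boundary to interior concentration at a finite value $\tau_*$ of $\tau_\delta$, and found the first-order law near that value. For least-energy solutions of semilinear equations, an analogous threshold had been discovered by Berestycki and Wei \cite{BW}.

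Our purpose is to give a simpler proof of the main theorem of \cite{SSZ}. The original proof, which is the only one we know, has four long parts. Compactness comes from concentration--compactness and a mesoscopic localisation. Finiteness of $\tau_*$ and attainment at $\tau_*$ come from a Yukawa decomposition, a rigidity theorem for large Robin parameter, and a second blow-up at the Robin length. Symmetry comes from the Brothers--Ziemer theorem on each horizontal slice and a study of the centres of the slices. The first-order law uses Fermi coordinates with a volume correction, and a separate expansion for patches that escape from the boundary. We replace these four parts by Proposition~\ref{prop:blowup}, Lemma~\ref{lem:level}, Proposition~\ref{prop:symmetry} and Lemma~\ref{lem:flat}, respectively. No result of \cite{SSZ} is assumed.

\subsection{Main theorem}

For a domain $U\subset\R^N$ and $\tau\ge0$, put
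\begin{equation}\label{eq:Lambda}
 E_{U,\tau}(v):=\int_U|\nabla v|^2+\tau\int_{\partial U}v^2,
 \qquad
 \Lambda(U,\tau):=\inf\frac{E_{U,\tau}(v)}{\int_Um_Av^2},
\end{equation}
where the infimum runs over $A\subset U$ with $|A|=1$ and $v\in H^1(U)$ with positive denominator. An \emph{optimiser} is a pair $(A,v)$ with $v\ge0$ that attains the infimum. It is \emph{normalised} if the denominator equals one. We write $y=(y',y_N)$, denote the gradient in $y'$ by $\nabla'$, and set
\[
 \Hh:=\{y_N>0\},\qquad \Lambda_\Hh(\tau):=\Lambda(\Hh,\tau),\qquad k^2:=\Lambda(\R^N,0),\quad k>0.
\]
The whole-space value is attained by the centred ball $B$ of volume one and a radial function $\Phi$; see Proposition~\ref{prop:whole}. Let $\bar\tau:=\sup|\nabla\Phi|/\Phi$, which is finite. Let $h_P$ be the sum of the principal curvatures of $\partial\Omega$ at $P$, positive for a ball. Finally, set
\begin{equation}\label{eq:TC}
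 T(v):=\int_{\partial\Hh}v^2,
 \qquad
 \mathcal C(v):=-\frac2{N-1}\int_\Hh(y'\cdot\nabla'v)\,\partial_Nv .
\end{equation}

\begin{theorem}[Location transition; {\cite[Theorem 1.1]{SSZ}}]\label{thm:main}
There is a number $\tau_*=\tau_*(N,\kappa)\in(k,\bar\tau]$ for which the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $\tau_\delta\to\tau<\infty$, then $\eps^2\Lambda_\delta(\alpha_\delta)\to\Lambda_\Hh(\tau)$. Moreover,
\begin{equation}\label{eq:phase}
 \Lambda_\Hh(\tau)<k^2\quad\text{for }0\le\tau<\tau_*,
 \qquad
 \Lambda_\Hh(\tau)=k^2\quad\text{for }\tau\ge\tau_*,
\end{equation}
and $\Lambda_\Hh(\tau)$ is attained if and only if $\tau\le\tau_*$.

\item Let $\tau_\delta\to\tau<\infty$, let $D_\delta$ be optimal, and let $x_\delta$ be a maximum point of its positive eigenfunction. Every sequence $\delta_n\downarrow0$ has a subsequence with one of two behaviours.
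\begin{itemize}
\item[(B)] $\dist(x_\delta,\partial\Omega)=O(\eps)$. After flattening the boundary and dilating by $1/\eps$, the sets $D_\delta$ converge in measure to the set $A$ of a half-space optimiser $(A,v)$ at $\tau$. This set is attached to $\partial\Hh$.
\item[(I)] $\dist(x_\delta,\partial\Omega)/\eps\to\infty$, and $(D_\delta-x_\delta)/\eps$ converges in measure to $B$.
\end{itemize}
The rescaled eigenfunctions, cut off and normalised, converge strongly in $H^1$ to $v$ in case (B) and to $\Phi$ in case (I). Only (B) occurs if $\tau<\tau_*$, and only (I) occurs if $\tau>\tau_*$.

\item Every half-space optimiser is, after one tangential translation, radial in $y'$. If $\tau_\delta=\tau_*+\sigma\eps+o(\eps)$ with $\sigma\in\R$, then
\begin{equation}\label{eq:firstorder}
 \frac{\eps^2\Lambda_\delta(\alpha_\delta)-k^2}{\eps}\longrightarrow\min\{0,\Gbd(\sigma)\},
 \qquad
 \Gbd(\sigma):=\inf\bigl\{\sigma T(v)+h_P\,\mathcal C(v)\bigr\}.
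\end{equation}
The infimum, which is finite, runs over $P\in\partial\Omega$ and the normalised half-space optimisers $(A,v)$ at $\tau_*$.
\end{enumerate}
\end{theorem}

The convergence in (ii) is spelled out in Proposition~\ref{prop:blowup}. The curvature coefficient is written differently in \cite{SSZ}, and Proposition~\ref{prop:contact} shows that the two expressions agree. Thus $\Gbd$ is the same number as there. The statement above adds the bounds $k<\tau_*\le\bar\tau$, extends symmetry and boundary contact from $\tau=\tau_*$ to all $\tau\le\tau_*$, and lowers the regularity needed in (iii) from $C^{2,1}$ to $C^2$.

The methods we combine are known. The level-set inequality adapts the proof of the Robin Faber--Krahn inequality by Bossel \cite{Bossel} and Daners \cite{Daners}. Blow-up at a maximum point goes back to Ni and Takagi \cite{NT} and was used for the present weight in \cite{MPV}. Polarisation is combined with the maximum principle as in \cite{BWW,VSW}. Comparing directly with the limit energy, so that no nondegeneracy is needed at first order, is an idea of del Pino and Felmer \cite{dPF}, also used in \cite{FMPV,SSZ}. The bound $\tau_*>k$ is the counterpart of the bound $\lambda_*>1$ in \cite{BW}. As far as we recall, a coefficient of the form \eqref{eq:TC} occurs in that paper as well.

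Section~\ref{sec:setting} collects standard facts about optimisers. Section~\ref{sec:limit} locates the threshold and describes half-space optimisers. Section~\ref{sec:bounded} proves that they exist and completes the proof of the theorem.

\section{Variational setting and rescaling}\label{sec:setting}

By dilation, $\eps^2\Lambda_\delta(\alpha_\delta)=\Lambda(\Omega/\eps,\tau_\delta)$. From now on $U$ denotes $\R^N$, $\Hh$, or $\Omega/\eps$ with $\eps$ small; in particular $|U|>\kappa+1$. Since enlarging a set increases its weight,
\begin{equation}\label{eq:ineq}
 E_{U,\tau}(w)\ge\Lambda(U,\tau)\int_Um_Aw^2
 \qquad\text{for all }w\in H^1(U),\ |A|\le1.
\end{equation}
We use three textbook facts.

\emph{Local regularity} (\cite{ADN}, \cite[Chapter 2]{Grisvard}). Let $v\in H^1(U)$ be a weak solution of $-\Delta v=bv$, $\partial_\nu v+\tau v=0$, where $|b|\le M$ and $0\le\tau\le M$. Then $v\in W^{2,p}_{\rm loc}(\overline U)$ for all $p<\infty$, and
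\begin{equation}\label{eq:reg}
 \|v\|_{C^{1,1/2}(\overline U\cap B_1(x))}\le C\|v\|_{L^2(U\cap B_2(x))}
 \qquad(x\in\overline U).
\end{equation}
The constant depends only on $N$, $M$ and $\Omega$, because the domains $\Omega/\eps$ are uniformly of class $C^2$.

\emph{Strong maximum principle} (\cite[Theorem 8.19]{GT}). On a connected open set, a continuous nonnegative weak supersolution of $-\Delta+\lambda$, $\lambda\ge0$, is either positive or identically zero.

\emph{Bathtub principle} (\cite[Theorem 1.14]{LL}). For $0\le v\in L^2(U)$, the maximum of $\int\theta v^2$ over $0\le\theta\le1$ with $\int\theta\le1$ is attained by some $\1_A$ with $|A|=1$. Every such \emph{bathtub set} satisfies $\{v>t\}\subset A\subset\{v\ge t\}$, up to null sets, for some $t\ge0$.

\begin{lemma}[Existence in bounded domains]\label{lem:exist}
For $U=\Omega/\eps$ the infimum in \eqref{eq:Lambda} is attained, and so is the infimum over $v$ for each fixed $A$.
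\end{lemma}

\begin{proof}
Take minimising pairs $(A_j,v_j)$ with $v_j\ge0$ and $\|v_j\|_2=1$. Their energies are bounded, so a subsequence converges to some $v$ weakly in $H^1$ and strongly in $L^2$. If $A$ is a bathtub set of $v$, then $d:=\int m_Av^2\ge\limsup\int m_{A_j}v_j^2\ge0$ and $E_{U,\tau}(v)\le\Lambda(U,\tau)d$. If $d=0$, then $v$ is a nonzero constant and $d=(\kappa+1-|U|)v^2<0$, which is absurd. Hence $(A,v)$ is an optimiser. The same argument applies with $A$ fixed.
\end{proof}

\begin{lemma}[Structure and decay of optimisers]\label{lem:structure}
Let $(A,v)$ be an optimiser for $\lambda:=\Lambda(U,\tau)$. Then $\lambda>0$, $v>0$ in $U$, and
\begin{equation}\label{eq:EL}
 -\Delta v+\lambda v=\lambda(\kappa+1)\1_Av\quad\text{in }U,
 \qquad \partial_\nu v+\tau v=0\quad\text{on }\partial U.
\end{equation}
Up to a null set, $A$ is the bounded set $\{v>t\}$ for some $t>0$. If $v\le1$, $A\subset B_L(x_0)$, $\tau\le M$ and $1/M\le\lambda\le M$, then
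\begin{equation}\label{eq:decay}
 v(x)+|\nabla v(x)|\le Ce^{-\gamma|x-x_0|},
\end{equation}
where $C,\gamma>0$ depend only on $N,\kappa,\Omega,L,M$.
\end{lemma}

\begin{proof}
Constants are not admissible, so $\lambda>0$. The function $v$ gives equality in \eqref{eq:ineq}, and the first variation is \eqref{eq:EL}. Thus $v>0$ by the maximum principle, and $v\to0$ at infinity by \eqref{eq:reg}. By optimality $A$ is a bathtub set of $v$. Its level $t$ is positive because $|U|>1$. Almost everywhere on $\{v=t\}$ we have $\Delta v=0$, by two applications of \cite[Lemma 7.7]{GT}, whereas $\lambda m_Av\ne0$ there. So this level set is null and $A=\{v>t\}$.

For the decay we use Agmon's test function. Put $\gamma=1/(2M)$ and $\omega=\exp(2\gamma\min\{|x-x_0|,j\})$, and test \eqref{eq:EL} with $\omega v$. The boundary term is nonnegative and $|v\nabla\omega\cdot\nabla v|\le\gamma\omega(v^2+|\nabla v|^2)$. Hence
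\[
 \gamma\int_U\omega\,(v^2+|\nabla v|^2)\le\lambda(\kappa+1)e^{2\gamma L}.
\]
Let $j\to\infty$ and apply \eqref{eq:reg}.
\end{proof}

We always identify the set of an optimiser with $\{v>t\}$.

\section{Limit problems}\label{sec:limit}

\subsection{The whole-space profile and a level-set inequality}

The following is the only result on the optimisation problem that we import. It is obtained by Schwarz symmetrisation, and it is also taken as known in \cite{SSZ}.

\begin{proposition}[Whole-space optimisers; {\cite[Section 2]{MPV}}]\label{prop:whole}
The value $k^2$ is attained by $(B,\Phi)$, where $\Phi\in C^{1,1}(\R^N)$ is positive, radial and decreasing. Every whole-space optimiser is obtained from this one by a translation and a multiplication of $\Phi$ by a positive constant.
\end{proposition}

Let $R$ be the radius of $B$ and put $\beta(r):=-\Phi'(r)/\Phi(r)$. Solving the radial equation in Bessel functions gives
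\begin{equation}\label{eq:beta}
 \beta(r)=\sqrt\kappa\,k\,\frac{J_{N/2}(\sqrt\kappa\,kr)}{J_{N/2-1}(\sqrt\kappa\,kr)}\quad(r\le R),
 \qquad
 \beta(r)=k\,\frac{K_{N/2}(kr)}{K_{N/2-1}(kr)}\quad(r\ge R).
\end{equation}
The function $\beta$ is continuous on $[0,\infty)$ and positive for $r>0$, and $\beta(r)\to k$ as $r\to\infty$. In particular $\bar\tau=\sup\beta<\infty$. Integrating $-\Delta\log\Phi=k^2m_B+\beta^2$ over $B_r$ gives
\begin{equation}\label{eq:riccati}
 \beta(r)\,\area(\partial B_r)=\int_{B_r}\bigl(k^2m_B+\beta(|y|)^2\bigr)\,dy .
\end{equation}

We measure the excess of a pair over the whole-space value by
\[
 Q_{U,\tau}(A,v):=E_{U,\tau}(v)-k^2\int_Um_Av^2 .
\]

\begin{lemma}[Level-set inequality]\label{lem:level}
Let $A\subset U$ have volume one, and let $0\le v\in H^1(U)$ be locally Lipschitz on $\overline U$. For $s>0$ define $r(s)$ and $W(s)$ by
\[
 |B_{r(s)}|=|\{v>s\}|,\qquad W(s)=\area(\partial U\cap\{v\ge s\}).
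\]
Then
\begin{equation}\label{eq:level}
 Q_{U,\tau}(A,v)\ge\int_0^\infty2s\,\bigl(\tau-\beta(r(s))\bigr)\,W(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $v^*$ be the symmetric decreasing rearrangement of $v$ on $\R^N$, so that $\{v^*>s\}=B_{r(s)}$. Put $g(s)=s\beta(r(s))$, except that $g(s)=0$ at $s=0$ and at the countably many levels with $|\{v=s\}|>0$. If $v^*(y)$ is not one of these levels, then $r(v^*(y))=|y|$. Hence $0\le g(v^*)\le\beta v^*$ almost everywhere. The inequality $|\nabla v|^2\ge2g(v)|\nabla v|-g(v)^2$, the coarea formula and equimeasurability give
\[
 \int_U|\nabla v|^2\ge\int_0^\infty2s\,\beta(r(s))\,\area(U\cap\{v=s\})\,ds-\int_{\R^N}\beta^2(v^*)^2 .
\]
The boundary of the open set $U\cap\{v>s\}$ lies in the union of $U\cap\{v=s\}$ and $\partial U\cap\{v\ge s\}$. By the isoperimetric inequality in $\R^N$,
\[
 \area(U\cap\{v=s\})\ge\area(\partial B_{r(s)})-W(s).
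\]
By \eqref{eq:riccati} and Fubini's theorem,
\[
 \int_0^\infty2s\,\beta(r(s))\,\area(\partial B_{r(s)})\,ds=\int_{\R^N}(k^2m_B+\beta^2)(v^*)^2 .
\]
The terms containing $\beta^2$ cancel, and we are left with
\[
 \int_U|\nabla v|^2\ge k^2\int_{\R^N}m_B(v^*)^2-\int_0^\infty2s\,\beta(r(s))\,W(s)\,ds .
\]
This is \eqref{eq:level}, because $\int_B(v^*)^2\ge\int_Av^2$, $\|v^*\|_2=\|v\|_2$ and $\int_{\partial U}v^2=\int_0^\infty2sW(s)\,ds$.
\end{proof}

We use the lemma in two ways. If $\tau\ge\bar\tau$, the integrand in \eqref{eq:level} is always nonnegative. If only very large superlevel sets reach the boundary, then $\beta(r(s))$ is close to $k$ wherever $W(s)>0$, and $\tau>k$ is enough.

\subsection{The half-space value and finiteness of the threshold}

\begin{proposition}[Location of the threshold]\label{prop:threshold}
The function $\Lambda_\Hh$ is continuous on $[0,\infty)$, and \eqref{eq:phase} holds for some $\tau_*\in(k,\bar\tau]$. There is no half-space optimiser for $\tau>\tau_*$.
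\end{proposition}

\begin{proof}
As an infimum of nondecreasing affine functions, $\Lambda_\Hh$ is nondecreasing, concave and upper semicontinuous. It is therefore continuous on $[0,\infty)$.

For $a\ge R$ put $A_a=B+ae_N$ and $v_a=\Phi(\cdot-ae_N)$. This pair has zero excess in $\R^N$, so
\begin{align*}
 Q_{\Hh,\tau}(A_a,v_a)
 &=\tau T(v_a)-\int_{\{y_N<0\}}\bigl(|\nabla v_a|^2+k^2v_a^2\bigr)\\
 &=(\tau-k)T(v_a)-\int_{\{y_N<0\}}|\nabla v_a-kv_ae_N|^2 .
\end{align*}
Its denominator on $\Hh$ is at least $\int_{\R^N}m_B\Phi^2>0$. The excess tends to zero as $a\to\infty$, which gives $\Lambda_\Hh\le k^2$. It is negative when $\tau=k$, which gives $\Lambda_\Hh(k)<k^2$. On the other hand, Lemma~\ref{lem:level} applied to $|w|$, for $w$ in the dense class $C^1_c(\overline\Hh)$, gives $\Lambda_\Hh(\bar\tau)\ge k^2$. Thus $\tau_*:=\min\{\tau:\Lambda_\Hh(\tau)=k^2\}$ lies in $(k,\bar\tau]$ and satisfies \eqref{eq:phase}.

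For nonattainment we argue as in \cite{SSZ}. An optimiser at $\tau>\tau_*$ would satisfy
\[
 0=Q_{\Hh,\tau}(A,v)=Q_{\Hh,\tau_*}(A,v)+(\tau-\tau_*)T(v)\ge(\tau-\tau_*)T(v).
\]
Its trace would vanish, and its extension by zero would be a whole-space optimiser that is not positive. This contradicts Lemma~\ref{lem:structure}.
\end{proof}

\subsection{Tangential symmetry and boundary contact}

All integrals in this subsection converge by \eqref{eq:decay}.

\begin{proposition}[Tangential symmetry]\label{prop:symmetry}
Let $(A,v)$ be a half-space optimiser at any $\tau\ge0$, and put $c=\int_\Hh y'v^2\big/\int_\Hh v^2$. Then $v$ depends only on $|y'-c|$ and $y_N$, and it is decreasing in $|y'-c|$. For every matrix $\mathsf S$ of order $N-1$,
\begin{equation}\label{eq:isotropy}
 -2\int_\Hh(\mathsf Sy'\cdot\nabla'v)\,\partial_Nv=(\operatorname{tr}\mathsf S)\,\mathcal C(v).
\end{equation}
\end{proposition}

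\begin{proof}
Translate so that $c=0$, and write $A=\{v>t\}$ and $\lambda=\Lambda_\Hh(\tau)$. Fix a unit vector $\xi\in\R^{N-1}$ and $a\ge0$. Let $\Sigma=\Hh\cap\{y'\cdot\xi<a\}$, and let a bar denote composition with the reflection in $\{y'\cdot\xi=a\}$. Define $w=\max\{v,\bar v\}$ in $\Sigma$ and $w=\min\{v,\bar v\}$ in $\Hh\setminus\Sigma$. Then $w\in H^1(\Hh)$. At almost every pair of mirror points, $w$ takes the same two values as $v$, and $|\nabla w|$ takes the same two values as $|\nabla v|$. The same is true of the traces. Hence $(\{w>t\},w)$ is again an optimiser, and
\[
 -\Delta w+\lambda w=\lambda(\kappa+1)\,w\1_{\{w>t\}} .
\]
The right-hand side is a nondecreasing function of $w$. Therefore $w-\bar w=|v-\bar v|$ is a nonnegative supersolution of $-\Delta+\lambda$ in $\Sigma$. By the maximum principle, $v-\bar v$ either vanishes identically or has a strict sign in $\Sigma$. Since $c=0$,
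\[
 \int_\Sigma(a-y'\cdot\xi)(v^2-\bar v^2)=\int_\Hh(a-y'\cdot\xi)\,v^2=a\int_\Hh v^2 .
\]
So $v=\bar v$ when $a=0$, and $v>\bar v$ in $\Sigma$ when $a>0$. As $\xi$ is arbitrary, this proves symmetry and monotonicity.

By symmetry $\int\partial_Nv\,\nabla'v=0$, so both sides of \eqref{eq:isotropy} are invariant under tangential translations. When $c=0$, the matrix $\bigl(\int y_i\,\partial_jv\,\partial_Nv\bigr)_{i,j<N}$ commutes with all orthogonal matrices. It is thus a multiple of the identity, and \eqref{eq:isotropy} follows.
\end{proof}

The next proposition is not needed for the asymptotic analysis. It identifies $\mathcal C(v)$ with the coefficient used in \cite{SSZ}, and it shows that half-space optimal sets do touch the boundary. The contact argument is a variant of the translation and gluing argument in \cite[Section 3]{SSZ}.

\begin{proposition}[Curvature coefficient and boundary contact]\label{prop:contact}
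Let $(A,v)$ be a normalised half-space optimiser at $\tau$, with $A=\{v>t\}$ and $\lambda=\Lambda_\Hh(\tau)$. Then
\begin{equation}\label{eq:Csource}
 \mathcal C(v)=\frac2{N-1}\int_\Hh y_N|\nabla'v|^2-\frac{T(v)}2+\frac{\tau T(v)-2\lambda}{N}\int_Ay_N .
\end{equation}
Moreover, $v>t$ on a nonempty open subset of $\partial\Hh$.
\end{proposition}

\begin{proof}
Put $T=T(v)$, $\ell=\lambda(\kappa+1)t^2$ and
\[
 e:=|\nabla v|^2+\lambda v^2-\lambda(\kappa+1)(v^2-t^2)_+=|\nabla v|^2-\lambda m_Av^2+\ell\1_A .
\]
By \eqref{eq:EL}, $\nabla e=2D^2v\,\nabla v+2\Delta v\,\nabla v$ in $\Hh$, and $\partial_Nv=\tau v$ on $\partial\Hh$. For a polynomial vector field $X$, the divergence theorem applied to $eX-2(X\cdot\nabla v)\nabla v$ gives the Pohozaev identity
\begin{equation}\label{eq:poh}
 \int_\Hh\bigl(e\diver X-2\,\nabla v\cdot DX\,\nabla v\bigr)=\int_{\partial\Hh}\bigl(2\tau v\,X\cdot\nabla v-eX_N\bigr).
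\end{equation}

Take $X=y$. The right-hand side is $-(N-1)\tau T$, while $\int|\nabla v|^2=\lambda-\tau T$ and $\int e=\ell-\tau T$. Hence $N\ell=2\lambda-\tau T$. Next, $X=(y_Ny',0)$ gives
\[
 \mathcal C(v)=\frac2{N-1}\int_\Hh y_N|\nabla'v|^2-\int_\Hh y_Ne .
\]
Testing \eqref{eq:EL} with $y_Nv$ shows that $\int y_Ne=T/2+\ell\int_Ay_N$. This proves \eqref{eq:Csource}.

Suppose now that $f:=v(\cdot,0)\le t$ everywhere. Then $X=e_N$ gives $\int(|\nabla'f|^2+\lambda f^2)=\tau^2T$; in particular $f=0$ if $\tau=0$. Extend $v$ to $y_N<0$ by $f(y')e^{\tau y_N}$. The last identity yields $\int_{\{y_N<0\}}(|\nabla v|^2+\lambda v^2)=\tau T$, and therefore
\[
 \int_{\R^N}|\nabla v|^2=\lambda\int_{\R^N}m_Av^2 .
\]
Since $\lambda\le k^2$, the extension is a whole-space optimiser. By Lemma~\ref{lem:structure}, $f>0$, and the equation in $\{y_N<0\}$ reads $-\Delta_{y'}f=(\tau^2-\lambda)f$. This is impossible, because the Laplacian has no eigenfunction in $L^2(\R^{N-1})$.
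\end{proof}

\section{The bounded-domain limit}\label{sec:bounded}

\subsection{Volume-preserving flattening}

At $P\in\partial\Omega$ choose Cartesian coordinates with origin $P$ and inner normal $e_N$. There is $\rho>0$, independent of $P$, such that inside $B_{2\rho}$ the domain is given by $x_N>\psi_P(x')$. Here $\psi_P(0)=0$, $\nabla\psi_P(0)=0$, $|\nabla\psi_P|\le\frac12$, and the Hessians $D^2\psi_P$ are uniformly bounded and equicontinuous. The matrix $\mathsf S_P:=D^2\psi_P(0)$ has trace $h_P$. In these coordinates, the shear
\begin{equation}\label{eq:chart}
 F(y):=\bigl(y',\,y_N+\eps^{-1}\psi_P(\eps y')\bigr),\qquad y\in\overline\Hh\cap B_{\rho/\eps},
\end{equation}
is a boundary chart of $\Omega/\eps$. Both $F$ and $F^{-1}$ are $\frac32$-Lipschitz. The Jacobian of $F$ is one, so it changes neither the volume of a set nor the denominator in \eqref{eq:Lambda}. Functions supported in a chart are extended by zero.

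\begin{lemma}[Energy expansion in a boundary chart]\label{lem:flat}
Let $\eps_n\to0$, $\tau_n\to\tau<\infty$ and $U_n=\Omega/\eps_n$, and let $F_n$ be the chart \eqref{eq:chart} at $P_n\in\partial\Omega$. Suppose that $q_n\in C^1_c(\overline\Hh\cap B_{\rho/\eps_n})$ converge to $v$ in $C^1_{\rm loc}(\overline\Hh)$ and that $|q_n|+|\nabla q_n|\le Ce^{-c|y|}$ with fixed $C,c>0$. Then
\begin{equation}\label{eq:flat}
 E_{U_n,\tau_n}(q_n\circ F_n^{-1})=E_{\Hh,\tau_n}(q_n)-2\eps_n\int_\Hh(\mathsf S_{P_n}y'\cdot\nabla'v)\,\partial_Nv+o(\eps_n).
\end{equation}
Consequently $\limsup\Lambda(U_n,\tau_n)\le\Lambda_\Hh(\tau)$.
\end{lemma}

\begin{proof}
With $p_n=\nabla\psi_{P_n}(\eps_ny')$, the left-hand side of \eqref{eq:flat} equals
\[
 \int_\Hh\bigl(|\nabla'q_n-p_n\,\partial_Nq_n|^2+|\partial_Nq_n|^2\bigr)+\tau_n\int_{\partial\Hh}q_n^2\sqrt{1+|p_n|^2}.
\]
We have $|p_n|\le C\eps_n|y'|$, and $p_n/\eps_n-\mathsf S_{P_n}y'\to0$ pointwise. Dominated convergence gives \eqref{eq:flat}. For the last assertion, take an admissible half-space pair $(A,v)$ with $v\in C^1_c(\overline\Hh)$. Insert $v\circ F_n^{-1}$ and the set $F_n(A\cap\operatorname{supp}v)$ into \eqref{eq:ineq}, and use \eqref{eq:flat} with $q_n=v$. By density, the infimum over such pairs is $\Lambda_\Hh(\tau)$.
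\end{proof}

\subsection{Leading-order asymptotics and attainment}

We treat two kinds of sequence together: either $U_n=\Omega/\eps_n$ with $\eps_n\to0$, or $U_n=\Hh$ for all $n$. Given points $x_n\in\overline U_n$, pass to a subsequence along which $d_n:=\dist(x_n,\partial U_n)$ has a limit in $[0,\infty]$, and choose charts as follows.
\begin{itemize}
\item \emph{Boundary case}, $\lim d_n<\infty$. Put $U_\infty=\Hh$, let $F_n$ be the chart \eqref{eq:chart} centred at the boundary point nearest to $x_n$, and put $\rho_n=\rho/\eps_n$. If $U_n=\Hh$, the chart is a tangential translation and we take $\rho_n=n$. Note that $x_n=F_n(d_ne_N)$.
\item \emph{Interior case}, $d_n\to\infty$. Put $U_\infty=\R^N$, $F_n(y)=x_n+y$ and $\rho_n=d_n$.
\end{itemize}
In both cases $F_n$ preserves volume on $U_\infty\cap B_{\rho_n}$, $\rho_n\to\infty$, and $DF_n\to I$ locally uniformly in the chosen coordinates. Fix a cutoff $\chi\in C^\infty_c(B_1)$ with $\chi=1$ on $B_{1/2}$.

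\begin{proposition}[Blow-up of optimisers]\label{prop:blowup}
Let $\tau_n\to\tau<\infty$, and let $(A_n,v_n)$ be optimisers for $\lambda_n:=\Lambda(U_n,\tau_n)$ with $v_n(x_n)=\max v_n=1$. Then $\lambda_n\to\Lambda_\Hh(\tau)$. Along a subsequence, with the charts associated with $x_n$, we have $\Lambda(U_\infty,\tau)=\Lambda_\Hh(\tau)$, and this value has an optimiser $(A,v)$ on $U_\infty$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $A_n\subset B_L(x_n)$ and $v_n+|\nabla v_n|\le Ce^{-\gamma|x-x_n|}$, with $L,C,\gamma>0$ independent of $n$.
\item $|F_n^{-1}(A_n)\triangle A|\to0$, and $q_n:=\chi(\cdot/\rho_n)\,(v_n\circ F_n)$ converges to $v$ in $C^1_{\rm loc}(\overline U_\infty)$ and in $H^1(U_\infty)$.
\item In the interior case, $(A,v)=(B,\Phi/\Phi(0))$, and $\lambda_n\ge k^2$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flat}, or by continuity of $\Lambda_\Hh$ when $U_n=\Hh$, we may assume that $\lambda_n\to\lambda\le\Lambda_\Hh(\tau)$. Since $v_n\le1$ and $\int m_{A_n}v_n^2>0$,
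\begin{equation}\label{eq:bounds}
 \int_{U_n}v_n^2\le\kappa+1,\qquad\int_{U_n}|\nabla v_n|^2\le\kappa\lambda_n .
\end{equation}

\emph{Step 1: every nonzero local limit carries the whole favourable volume.}
In this step we use only that $\inf_nv_n(x_n)>0$, and not that $x_n$ is a maximum point. By \eqref{eq:reg}, along a subsequence $v_n\circ F_n\to v$ in $C^1_{\rm loc}(\overline U_\infty)$, and $\1_{A_n}\circ F_n\to\theta$ weakly-$*$ in $L^\infty$ on bounded sets. Here $v\ge0$, $v\not\equiv0$, $0\le\theta\le1$ and $\int\theta\le1$. By \eqref{eq:bounds}, $v\in H^1(U_\infty)$. Testing \eqref{eq:EL} with $\varphi\circ F_n^{-1}$, $\varphi\in C^1_c(\overline U_\infty)$, shows that $v$ is a weak solution of
\begin{equation}\label{eq:limit}
 -\Delta v+\lambda v=\lambda(\kappa+1)\theta v\quad\text{in }U_\infty,
 \qquad\partial_\nu v+\tau v=0\quad\text{on }\partial U_\infty .
\end{equation}
By density we may test with $v$. If $A$ is a bathtub set of $v$, this gives
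\[
 0<E_{U_\infty,\tau}(v)=\lambda\int\bigl((\kappa+1)\theta-1\bigr)v^2\le\lambda\int m_Av^2 .
\]
But $\lambda\le\Lambda_\Hh(\tau)\le\Lambda(U_\infty,\tau)$. So these three numbers are equal and $(A,v)$ is an optimiser. Since this applies to any subsequence, the whole sequence $\lambda_n$ tends to $\Lambda_\Hh(\tau)$.

By Lemma~\ref{lem:structure}, $\lambda>0$, $A$ is bounded, $v>0$, and $v$ also solves \eqref{eq:limit} with $\1_A$ in place of $\theta$. Subtracting the two equations gives $\theta=\1_A$. Hence
\begin{equation}\label{eq:allvolume}
 |A_n\cap F_n(A)|\longrightarrow\int_A\theta=1 .
\end{equation}

\emph{Step 2: there is only one core.}
Fix the subsequence given by Step 1 for the maximum points. We claim that for each $s>0$ there is $L_s$ with
\begin{equation}\label{eq:confine}
 \{v_n\ge s\}\subset B_{L_s}(x_n)\qquad\text{for all }n .
\end{equation}
Each of these sets is bounded. So if the claim fails, there are points $\tilde x_n$ with $v_n(\tilde x_n)\ge s$ and $|\tilde x_n-x_n|\to\infty$ along a subsequence. Step 1 applies to $\tilde x_n$ too. By \eqref{eq:allvolume}, $A_n$ then has volume $1-o(1)$ within a bounded distance of $x_n$, and also within a bounded distance of $\tilde x_n$. This contradicts $|A_n|=1$.

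Take a closed ball of volume two in $U_\infty$, and let $s$ be half the minimum of $v$ on it. For large $n$ we have $|\{v_n>s\}|\ge2$, so the superlevel set $A_n$ is contained in $\{v_n>s\}$. Now \eqref{eq:confine} and \eqref{eq:decay} give (a). Part (b) follows from \eqref{eq:allvolume}, from (a), and from dominated convergence.

\emph{Step 3: the interior case.}
Here $v$ is a whole-space optimiser with $v(0)=\max v=1$, so $(A,v)=(B,\Phi/\Phi(0))$. Moreover $\Lambda_\Hh(\tau)=k^2$, and hence $\tau\ge\tau_*>k$. Since $\beta(r)\to k$, there is $r_0$ such that $\beta\le\tau_n$ on $[r_0,\infty)$ for all large $n$. Let $s_0$ be half the minimum of $v$ on $\overline B_{r_0}$, and apply Lemma~\ref{lem:level} to $(A_n,v_n)$ with $n$ large. For $s\le s_0$, the set $\{v_n>s\}$ contains $B_{r_0}(x_n)$, so $r(s)\ge r_0$. For $s>s_0$, we have $W(s)=0$, by \eqref{eq:confine} at the level $s_0$ and because $d_n\to\infty$. The integrand in \eqref{eq:level} is therefore nonnegative. Thus $Q_{U_n,\tau_n}(A_n,v_n)\ge0$, which means $\lambda_n\ge k^2$.
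\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i) and (ii)]
Proposition~\ref{prop:threshold} gives \eqref{eq:phase} and nonattainment for $\tau>\tau_*$. Apply Proposition~\ref{prop:blowup} to the rescaled optimal sets and eigenfunctions on $\Omega/\eps_n$, which exist by Lemma~\ref{lem:exist}. It gives the limit of $\eps^2\Lambda_\delta(\alpha_\delta)$ and the alternative (B) or (I). In case (B) the limit set is attached to $\partial\Hh$ by Proposition~\ref{prop:contact}.

If $\tau>\tau_*$, the boundary case is excluded because there is no half-space optimiser. If $\tau<\tau_*$, the interior case is excluded because $\Lambda_\Hh(\tau)<k^2$. Taking $\tau_n=\tau$, we see in particular that $\Lambda_\Hh(\tau)$ is attained for every $\tau<\tau_*$.

We may therefore apply Proposition~\ref{prop:blowup} once more, with $U_n=\Hh$ and $\tau_n\uparrow\tau_*$. Since $\lambda_n<k^2$ for all $n$, part (c) excludes the interior case. The limit is a half-space optimiser at $\tau_*$.
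\end{proof}

\subsection{First-order selection near the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Symmetry was proved in Proposition~\ref{prop:symmetry}. Let $\eps_n\to0$ and $\tau_n=\tau_*+\sigma\eps_n+o(\eps_n)$, and write
\[
 U_n=\Omega/\eps_n,\qquad\lambda_n=\Lambda(U_n,\tau_n),\qquad\mathcal G(P,v)=\sigma T(v)+h_P\,\mathcal C(v).
\]
Suppose that $q_n$ and $P_n$ are as in Lemma~\ref{lem:flat}, that $P_n\to P$, and that the limit $v$ belongs to a normalised optimiser at $\tau_*$. By \eqref{eq:flat} and \eqref{eq:isotropy}, and because $F_n$ preserves volume, any sets $Z_n\subset\Hh\cap B_{\rho/\eps_n}$ of volume one satisfy
\begin{equation}\label{eq:master}
 Q_{U_n,\tau_n}\bigl(F_n(Z_n),\,q_n\circ F_n^{-1}\bigr)=Q_{\Hh,\tau_*}(Z_n,q_n)+\eps_n\,\mathcal G(P,v)+o(\eps_n).
\end{equation}

\emph{Upper bound.}
Fix $P\in\partial\Omega$ and a normalised optimiser $(A,v)$ at $\tau_*$. Take $P_n=P$, $Z_n=A$ and $q_n(y)=\chi(\eps_ny/\rho)v(y)$. By \eqref{eq:decay}, $Q_{\Hh,\tau_*}(A,q_n)=O(e^{-c/\eps_n})$ and $\int m_Aq_n^2\to1$. So \eqref{eq:master} gives $\lambda_n\le k^2+\eps_n\mathcal G(P,v)+o(\eps_n)$. Also, $U_n$ contains a ball of radius comparable to $1/\eps_n$. Placing $(B,\Phi)$ at its centre and cutting off gives $\lambda_n\le k^2+O(e^{-c/\eps_n})$. Hence
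\begin{equation}\label{eq:upper}
 \limsup_{n\to\infty}\frac{\lambda_n-k^2}{\eps_n}\le\min\{0,\Gbd(\sigma)\}.
\end{equation}

\emph{Lower bound.}
From any subsequence, extract a further one as in Proposition~\ref{prop:blowup}. In the interior case, $\lambda_n\ge k^2$ for large $n$ by (c).

In the boundary case we may assume $P_n\to P$. Multiply $v_n$, $q_n$ and $v$ by one constant so that $(A,v)$ is normalised. Then $\int m_{A_n}v_n^2\to1$ by (a) and (b). The functions $v_n$ and $q_n\circ F_n^{-1}$ coincide within distance $\rho/(4\eps_n)$ of $F_n(0)$. Elsewhere they and their gradients are $O(e^{-c/\eps_n})$ by (a), while $|U_n|$ and $\area(\partial U_n)$ grow only polynomially. So replacing one by the other changes the excess by $o(\eps_n)$. Use \eqref{eq:master} with $Z_n=F_n^{-1}(A_n)$. Since $Q_{\Hh,\tau_*}(Z_n,q_n)\ge0$ by \eqref{eq:ineq}, we obtain
\[
 (\lambda_n-k^2)\int_{U_n}m_{A_n}v_n^2=Q_{U_n,\tau_n}(A_n,v_n)\ge\eps_n\,\mathcal G(P,v)+o(\eps_n).
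\]
Thus, along this subsequence,
\begin{equation}\label{eq:lower}
 \liminf_{n\to\infty}\frac{\lambda_n-k^2}{\eps_n}\ge\mathcal G(P,v)\ge\Gbd(\sigma).
\end{equation}

In both cases the lower limit is bounded below by a real number, so \eqref{eq:upper} rules out $\Gbd(\sigma)=-\infty$. Attainment at $\tau_*$ gives $\Gbd(\sigma)<\infty$. In both cases the lower limit is also at least $\min\{0,\Gbd(\sigma)\}$, and \eqref{eq:firstorder} follows.
\end{proof}

\begin{remark}[Selection of the profile]
Comparing \eqref{eq:firstorder} with the two lower bounds also recovers the selection rule of \cite{SSZ}. If $\Gbd(\sigma)<0$, only (B) occurs. If $\Gbd(\sigma)>0$, only (I) occurs. Whenever (B) occurs, the limiting point and profile attain the infimum that defines $\Gbd(\sigma)$.
\end{remark}

\begin{remark}[Size of the threshold]
By the classical monotonicity of the Bessel quotients in \eqref{eq:beta}, $\beta$ increases on $[0,R]$ and decreases afterwards. The bounds of Theorem~\ref{thm:main} therefore read
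\[
 k<\tau_*\le k\,\frac{K_{N/2}(kR)}{K_{N/2-1}(kR)} .
\]
For $N=2$ and $\kappa=1$ the two sides are approximately $2.86$ and $3.66$. This is consistent with the value $\tau_*\approx3.2$ suggested by the computations in \cite{SSZ}.
\end{remark}

\section{Conclusion}

The proof rests on two observations. First, every nonzero local limit of optimisers is an optimiser and uses all of the favourable volume, so the patch cannot split. Second, a pair can improve on the whole-space value only through superlevel sets that reach the boundary and whose equivalent radius $r$ satisfies $\beta(r)>\tau$. There are no such sets when $\tau\ge\bar\tau$. There are also none for a patch far from the boundary when $\tau>k$, and this range contains the threshold.

We have worked only with exact optimisers, so we have not reproved the auxiliary results of \cite{SSZ} on arbitrary half-space minimising sequences. They are not part of the main theorem. The questions raised there on uniqueness at the threshold, on the sign of $\mathcal C$, and on the next order when $\Gbd(\sigma)=0$ are not settled by our argument.

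\begin{thebibliography}{99}\small

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{BWW} T.~Bartsch, T.~Weth and M.~Willem, Partial symmetry of least energy nodal solutions to some variational problems, \emph{J. Anal. Math.} 96 (2005), 1--18.

\bibitem{BW} H.~Berestycki and J.~Wei, On singular perturbation problems with Robin boundary condition, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 2 (2003), 199--230.

\bibitem{Bossel} M.-H.~Bossel, Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 302 (1986), 47--50.

\bibitem{CC} R.~S.~Cantrell and C.~Cosner, \emph{Spatial Ecology via Reaction--Diffusion Equations}, Wiley, 2003.

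\bibitem{Daners} D.~Daners, A Faber--Krahn inequality for Robin problems in any space dimension, \emph{Math. Ann.} 335 (2006), 767--785.

\bibitem{dPF} M.~del Pino and P.~Felmer, Spike-layered solutions of singularly perturbed elliptic problems in a degenerate setting, \emph{Indiana Univ. Math. J.} 48 (1999), 883--898.

\bibitem{FMPV} L.~Ferreri, D.~Mazzoleni, B.~Pellacci and G.~Verzini, Asymptotic location and shape of the optimal favorable region in a Neumann spectral problem, arXiv:2407.17931.

\bibitem{FV} L.~Ferreri and G.~Verzini, Asymptotic properties of an optimal principal Dirichlet eigenvalue arising in population dynamics, \emph{J. Funct. Anal.} 287 (2024), 110543.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Grisvard} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

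\bibitem{LLNP} J.~Lamboley, A.~Laurain, G.~Nadin and Y.~Privat, Properties of optimizers of the principal eigenvalue with indefinite weight and Robin conditions, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~144.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{MPV} D.~Mazzoleni, B.~Pellacci and G.~Verzini, Singular analysis of the optimizers of the principal eigenvalue in indefinite weighted Neumann problems, \emph{SIAM J. Math. Anal.} 55 (2023), 4162--4192; arXiv:2111.01491.

\bibitem{NT} W.-M.~Ni and I.~Takagi, On the shape of least-energy solutions to a semilinear Neumann problem, \emph{Comm. Pure Appl. Math.} 44 (1991), 819--851.

\bibitem{SSZ} B.~Schneider, D.~Schneiderov\'a and Y.~Zhang, Optimal location of small favourable regions for Robin eigenvalues with indefinite weights, arXiv:2609.14763 (2026).

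\bibitem{VSW} J.~Van Schaftingen and M.~Willem, Symmetry of solutions of semilinear elliptic problems, \emph{J. Eur. Math. Soc.} 10 (2008), 439--456.

\end{thebibliography}

\end{document}
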